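\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defi}[theor]{Definition}

\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\begin{document}

\begin{center}
{\Large A short proof of the classification of 2-vanishing and 3-vanishing conjugacy classes of symmetric groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A conjugacy class is $p$-vanishing if it is a common zero of the irreducible characters whose degree is a multiple of the prime $p$. Answering a question of Navarro, Morotti determined these classes in the symmetric groups for $p=2$ and $p=3$. We give a short proof of her theorem, in which character polynomials are used to compare two $p$-vanishing classes at the first cycle length where they differ. The same method recovers her reduction for $p\geq 5$.
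\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime and $n\geq 0$ is an integer. In 2010 Navarro asked which elements of $S_n$ are zeros of every irreducible character of degree divisible by $p$. To state the answer we need some terminology from \cite{mo2}.

\begin{defi}[$p$-singular character, $p$-vanishing partition]
An irreducible character is \emph{$p$-singular} if its degree is a multiple of $p$. A partition $\mu\vdash n$ is \emph{$p$-vanishing} if every $p$-singular character of $S_n$ is zero on the permutations of cycle type $\mu$.
\end{defi}

Write $n=\sum_t a_tp^t$ with $0\leq a_t<p$, and $n=d_tp^t+e_t$ with $0\leq e_t<p^t$. We denote by $\alpha\cup\tau$ the partition consisting of the parts of $\alpha$ together with those of $\tau$.

\begin{defi}[Partition of $p$-adic type]
A partition of $n$ has \emph{$p$-adic type} if, for each $t\geq 0$, its parts divisible by $p^t$ but not by $p^{t+1}$ add up to $a_tp^t$.
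\end{defi}

Malle, Navarro and Olsson \cite{mno} showed that the partition with $a_t$ parts $p^t$ for each $t$ is $p$-vanishing, and Morotti \cite{mo1} extended this to all partitions of $p$-adic type. For $p=2$ and $p=3$ she then obtained the full classification (Theorem 1.6 of \cite{mo2} and the table following it).

\begin{theor}[Morotti]\label{main}
Let $(p,r)$ be $(2,3)$ or $(3,2)$. For $\mu\vdash n$ the following are equivalent.
\begin{enumerate}
\item $\mu$ is $p$-vanishing.
\item $\mu=\alpha\cup\tau$, where $\alpha\vdash d_rp^r$ has $p$-adic type and $\tau\vdash e_r$ is $p$-vanishing.
\item $\mu=\alpha\cup\tau$, where $\alpha\vdash d_rp^r$ has $p$-adic type and $\tau\vdash e_r$ appears in the table below.
\end{enumerate}
\end{theor}

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$e_r$&$p=2$&$p=3$\\
\hline
0&$\emptyset$&$\emptyset$\\
1&$(1)$&$(1)$\\
2&$(2),(1^2)^*$&$(2),(1^2)$\\
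3&$(2,1)$&$(3),(2,1)^*,(1^3)^*$\\
4&$(4),(2,1^2)^*$&$(3,1)$\\
5&$(4,1)$&$(3,2),(3,1^2),(4,1)^*,(2,1^3)^*$\\
6&$(4,2),(4,1^2)^*$&$(6),(3^2),(3,2,1)^*,(3,1^3)^*$\\
7&$(4,2,1)$&$(6,1),(3^2,1)$\\
8&&$(6,2),(6,1^2),(3^2,2),(3^2,1^2),(4,3,1)^*,(3,2,1^3)^*$\\
\hline
\end{tabular}
\end{center}

The entries without a star are exactly the partitions of $p$-adic type.

The proof in \cite{mo2} goes through many possible shapes of a partition that is not on the list, and evaluates a suitable $p$-singular character on each of them. Here we instead compare a $p$-vanishing partition with those on the list. If two $p$-vanishing partitions of $n$ first differ in their number of parts $k$, then every character labeled by $(n-k,\eta)$, with $\eta$ a hook of size $k$, takes different values on them. So none of these characters is $p$-singular, and the hook formula alone then forces $k=1$ when $p=2$, and forces $k$ to be a power of $3$ when $p=3$. The case $k=1$ is a short elimination, and the other powers of $3$ are settled by counting the roots of one quadratic.

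For $p\geq 5$ Morotti conjectures that only partitions of $p$-adic type are $p$-vanishing. We do not settle this, but our lemmas also give her reduction of the conjecture (Theorem 1.9 of \cite{mo2}). It is proved in Section \ref{sred}, which is not needed for Theorem \ref{main}.

\begin{theor}[Morotti]\label{red}
Let $p\geq 5$. All $p$-vanishing partitions have $p$-adic type if and only if, for all $n$ and all $p$-vanishing $\mu\vdash n$, the parts of $\mu$ smaller than $a_0$ add up to at most $a_0$.
\end{theor}

No result of \cite{mno,mo1,mo2} is assumed, but several ingredients come from earlier work. Most of the eliminations in Section \ref{sfix}, and the two characters used for $k=3$ in Section \ref{scomp}, occur in Section 7 of \cite{mo2}. The passage to the $p$-quotient in Section \ref{sred} is also taken from that paper. Character polynomials are classical, see \cite{gg} and Section I.7 of \cite{mac}. Velmurugan \cite{v} has used them to compare two cycle types, one multiplicity at a time, in a different problem on zeros of characters.

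\section{Definitions and basic lemmas}

We write $\chi^\lambda_\mu$ for the value on cycle type $\mu$ of the irreducible character labeled by $\lambda$, and $m_k(\mu)$ for the number of parts of $\mu$ equal to $k$. Two partitions \emph{agree below $k$} if they have the same $m_j$ for all $j<k$. They \emph{first differ at $k$} if in addition their $m_k$ are different.

Besides the hook formula and the formulas of Frobenius and of Murnaghan--Nakayama, we use two facts about the $q$-core $\lambda_{(q)}$ (see Section 2.7 of \cite{jk}). It is unchanged by the removal of a rim hook of length divisible by $q$, and exactly $(|\lambda|-|\lambda_{(q)}|)/q$ hooks of $\lambda$ have length divisible by $q$.

\begin{lemma}\label{add}
Let $\tau$ be $p$-vanishing and let $k$ be a positive multiple of $p^t$ with $|\tau|+k<p^{t+1}$. Then $\tau\cup(k)$ is $p$-vanishing.
\end{lemma}

\begin{proof}
As in \cite{mac71}, the hook formula shows that the exponent of $p$ in $\deg(\chi^\lambda)$ is $\sum_{s\geq 1}\lfloor|\lambda_{(p^s)}|/p^s\rfloor$. For $\lambda\vdash|\tau|+k$, removing a rim hook of length $k$ does not change this sum: the terms with $s\leq t$ stay the same and the others are zero. So if $\chi^\lambda$ is $p$-singular, the Murnaghan--Nakayama formula expresses $\chi^\lambda_{\tau\cup(k)}$ as a signed sum of values of $p$-singular characters on $\tau$.
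\end{proof}

Adding the parts of $\alpha$ in increasing order gives the following.

\begin{cor}\label{suff}
If $\alpha\vdash d_tp^t$ has $p$-adic type and $\tau\vdash e_t$ is $p$-vanishing, then $\alpha\cup\tau$ is $p$-vanishing. In particular (for $t=0$) so is every partition of $p$-adic type.
\end{cor}

\begin{defi}[Character polynomials]
Let $s_\nu$ be the Schur functions and $P_k$ the power sums in $x_1,x_2,\ldots$. For partitions $\nu$ and $\mu$ of any sizes, define integers $X_\nu(\mu)$ by
\[\sum_\nu X_\nu(\mu)s_\nu=\prod_{i\geq 1}(1-x_i)\prod_{k\geq 1}(1+P_k)^{m_k(\mu)}.\]
Put $D_\nu(n):=X_\nu((1^n))$.
\end{defi}

Each $X_\nu$ is a polynomial in the multiplicities $m_k$, and $X_\emptyset=1$. Multiplying by $1+P_k$ and applying the Murnaghan--Nakayama formula, we get
\begin{equation}\label{diff}
X_\nu(\mu\cup(k))-X_\nu(\mu)=\sum_R(-1)^{\mathrm{leg}(R)}X_{\nu\setminus R}(\mu),
\end{equation}
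where $R$ runs over the rim hooks of $\nu$ of length $k$. In particular $X_\nu$ can depend on $m_k$ only if $k$ is a hook length of $\nu$.

\begin{lemma}\label{poly}
Let $\nu$ be a partition and $H_\nu$ the product of its hook lengths.
\begin{enumerate}
\item If $p\mid D_\nu(n)$, then $X_\nu(\mu)=0$ for every $p$-vanishing $\mu\vdash n$.
\item $D_\nu(n)=H_\nu^{-1}\prod_{i=1}^{|\nu|}\bigl(n-(|\nu|+\nu_i-i)\bigr)$.
\item If $q>|\nu|$ is a power of $p$ and $n$ is congruent modulo $q$ to a root of $D_\nu$, then $p\mid D_\nu(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ have $l$ parts and let $\mu\vdash n$. Setting $x_0=1$ shows that $X_\nu(\mu)$ is the coefficient of
\begin{equation}\label{frob}
x_0^{n-|\nu|+l}x_1^{\nu_1+l-1}\cdots x_l^{\nu_l}\quad\mbox{in}\quad\prod_{0\leq i<j\leq l}(x_i-x_j)\prod_k(x_0^k+\cdots+x_l^k)^{m_k(\mu)}.
\end{equation}
This polynomial is antisymmetric. So, by Frobenius' formula, the class function $X_\nu$ on $S_n$ is either zero or an irreducible character up to sign. Its value at the identity is $D_\nu(n)$, which proves (i).

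For large $n$ this class function is $\chi^{(n-|\nu|,\nu)}$, and (ii) is the hook formula. Both sides of (ii) are polynomials, so it holds for all $n$.

Being integer-valued, $D_\nu(n)$ is an integral combination of the $\binom nj$ with $j\leq|\nu|$. For $j<q$ we have $\binom{n+q}j\equiv\binom nj$ modulo $p$, since $(1+x)^q\equiv 1+x^q$. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{main}}

We deduce Theorem \ref{main} from three statements, which are proved in Sections \ref{sfix} and \ref{scomp}. The first one restricts the number of fixed points.

\begin{theor}\label{fix}
Let $\mu\vdash n$ be $p$-vanishing and put $a=m_1(\mu)$.
\begin{enumerate}
\item If $p\mid n-1$, then $a=1$.
\item If some power $q\geq 4$ of $p$ divides $n$ or $n-2$, then $a\in\{0,2\}$.
\item If $p$ is odd and $p\mid n$, or if $p=2$ and $8\mid n$, then $a\in\{0,1,3\}$.
\item If $p=3$ and $3\mid n-2$, then $a\leq 3$.
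\end{enumerate}
\end{theor}

The second one restricts where two $p$-vanishing partitions can first differ.

\begin{theor}\label{first}
If two $p$-vanishing partitions of $n$ first differ at $k\geq 2$, then $e_t\geq 2k$ for every $t$ with $p^t\nmid k$.
\end{theor}

The third one deals with the values of $k$ that remain. Call a partition \emph{listed} if it has the form given in Theorem \ref{main}(iii).

\begin{theor}\label{quad}
Let $p=3$ and $k=3^s$, where $s\geq 1$ and $a_s=2$. If a $3$-vanishing $\mu\vdash n$ agrees below $k$ with a listed partition of $n$, then it agrees below $k+1$ with a listed partition of $n$.
\end{theor}

We first settle the easy direction.

\begin{lemma}\label{listed}
For $p=2$ and $p=3$, listed partitions are $p$-vanishing.
\end{lemma}

\begin{proof}
By Corollary \ref{suff} it suffices to treat the starred entries of the table. The group $S_p$ has no $p$-singular character. The group $S_{p+2}$ has exactly one, which is therefore fixed under multiplication by the sign character and vanishes on odd permutations. This covers the starred entries of sizes $p$ and $p+2$. Lemma \ref{add} gives the others, with $k=4$ for $p=2$ and with $k=3$ for $p=3$.
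\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{listed}, (iii) implies (ii), and by Corollary \ref{suff}, (ii) implies (i). Now let $\mu\vdash n$ be $p$-vanishing. We show by induction on $k\geq 1$ that $\mu$ agrees below $k+1$ with a listed partition of $n$. For $k\geq n$ this is (iii).

Theorem \ref{fix} leaves the following possibilities for $m_1(\mu)$.
\begin{center}
\begin{tabular}{|c|c|c|c||c|c|c|c|c|}
\hline
&\multicolumn{3}{c||}{$p=2$}&\multicolumn{5}{c|}{$p=3$}\\
\hline
$e_r$&$0$&odd&$2,4,6$&$0$&$1,4,7$&$2$&$3,6$&$5,8$\\
\hline
$m_1(\mu)$&$0$&$1$&$0,2$&$0$&$1$&$0,2$&$0,1,3$&$0,1,2,3$\\
\hline
\end{tabular}
\end{center}
Each of them occurs in row $e_r$ of the table in the introduction, so the claim holds for $k=1$.

Let $k\geq 2$ and let $\sigma\vdash n$ be listed and agree with $\mu$ below $k$. We may assume that $\mu$ and $\sigma$ first differ at $k$. If $p^s$ is the largest power of $p$ dividing $k$, then Theorem \ref{first} gives
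\[2p^s\leq 2k\leq e_{s+1}<p^{s+1}.\]
Hence $p=3$, $k=3^s$ and $a_s=2$, and Theorem \ref{quad} completes the induction.
\end{proof}

\section{Proof of Theorem \ref{fix}}\label{sfix}

Write $a,b,c,d$ for $m_1,m_2,m_3,m_4$. In each formula below the first term is $D_\nu(a)$, given by Lemma \ref{poly}(ii), and the other terms follow from \eqref{diff}.
\begin{align*}
X_{(1)}&=(a-1),\\
X_{(2)}&=\tfrac12a(a-3)+b,\\
X_{(1^2)}&=\tfrac12(a-1)(a-2)-b,\\
X_{(3)}&=\tfrac16a(a-1)(a-5)+(a-1)b+c,\\
X_{(2,1)}&=\tfrac13a(a-2)(a-4)-c,\\
X_{(1^3)}&=\tfrac16(a-1)(a-2)(a-3)-(a-1)b+c,\\
X_{(2,1^2)}&=\tfrac18a(a-2)(a-3)(a-5)-bD_{(2)}(a)-\tbinom b2+d,\\
X_{(3,2)}&=\tfrac1{24}a(a-1)(a-2)(a-5)(a-7)+bD_{(3)}(a)\\
&\qquad+(a-1)\bigl(\tbinom b2-d\bigr)-cX_{(1^2)}.
\end{align*}
We apply Lemma \ref{poly}(i) in each of the four cases.

(i) Here $p\mid D_{(1)}(n)$, so $a-1=0$.

(ii) We have the identities
\[a(2-a)=X_{(2,1)}+X_{(3)}-(a-1)X_{(2)}=X_{(2,1)}+X_{(1^3)}-(a-1)X_{(1^2)}.\]
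The three partitions $\nu$ in the middle expression have $D_\nu(0)=0$, and the three on the right have $D_\nu(2)=0$. By Lemma \ref{poly}(iii), one of the two expressions vanishes on $\mu$.

(iii) Here $p$ divides $D_{(2)}(n)$ and $D_{(2,1^2)}(n)$. From $X_{(2)}(\mu)=0$ we get $2b=a(3-a)$, so $a\leq 3$. If $a=2$, then $b=1$ and $X_{(2,1^2)}(\mu)=1+d\neq 0$, a contradiction.

(iv) Here $3$ divides $D_{(1^2)}(n)$, $D_{(2,1^2)}(n)$ and $D_{(3,2)}(n)$. So $2b=(a-1)(a-2)$ and, evaluating on $\mu$,
\begin{align*}
0=X_{(3,2)}+(a-1)X_{(2,1^2)}+cX_{(1^2)}&=\tbinom a3\bigl((a-4)(a-5)-2b\bigr)\\
&=-a(a-1)(a-2)(a-3).
\end{align*}
Hence $a\leq 3$.\qed

\section{Proof of Theorems \ref{first} and \ref{quad}}\label{scomp}

For $0\leq i<k$ let $\eta(k,i):=(i+1,1^{k-1-i})$, a hook of size $k$. By \eqref{diff} and Lemma \ref{poly}(ii),
\begin{align}
X_{\eta(k,i)}&=(-1)^{k-1-i}m_k+(\mbox{a polynomial in }m_1,\ldots,m_{k-1}),\label{hookX}\\
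(n-i)D_{\eta(k,i)}(n)&=\binom{k-1}{i}\binom nk(n-k-i).\label{hookD}
\end{align}

\begin{lemma}\label{hook}
Let $\eta=\eta(k,i)$.
\begin{enumerate}
\item If $\mu$ and $\sigma$, of any sizes, first differ at $k$, then $X_\eta(\mu)\neq X_\eta(\sigma)$.
\item If $q$ is a power of $p$ with $q\nmid k$ and $i\equiv n-k\pmod q$, then $p\mid D_\eta(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{hookX}. In (ii), $q$ divides the right side of \eqref{hookD} but does not divide $n-i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
By Lemmas \ref{hook}(i) and \ref{poly}(i), no $D_{\eta(k,i)}(n)$ is divisible by $p$. Put $q=p^t$. If $k>q$, then some $i<k$ is congruent to $n-k$ modulo $q$, contradicting Lemma \ref{hook}(ii). So $k<q$, and by Lemma \ref{poly}(iii) the number $e_t$ is not a root of any $D_{\eta(k,i)}$. By \eqref{hookD}, the roots of $D_{\eta(k,i)}$ are $k+i$ and the numbers $0,\ldots,k-1$ other than $i$. Since $k\geq 2$, these cover $0,\ldots,2k-1$ as $i$ varies. Hence $e_t\geq 2k$.
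\end{proof}

For Theorem \ref{quad} we need one more consequence of Lemma \ref{hook}.

\begin{lemma}\label{coprime}
If two $p$-vanishing partitions of $n$ agree below $p$, then they have the same $m_j$ for every $j$ prime to $p$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of all $\eta(j,i)$ with $p\nmid j$ and $i\equiv n-j\pmod p$. By Lemmas \ref{hook}(ii) and \ref{poly}(i), both partitions are common zeros of the $X_\eta$ with $\eta\in\mathcal H$. Removing from $\eta(j,i)\in\mathcal H$ a rim hook of length $h$ divisible by $p$ leaves $\eta(j-h,i)$ or $\eta(j-h,i-h)$, which is again in $\mathcal H$. So, by \eqref{diff}, a common zero remains one when a part divisible by $p$ is added to it.

Add such parts to the two partitions until their parts divisible by $p$ coincide. If the resulting partitions were distinct, they would first differ at some $j>p$ prime to $p$. As $\mathcal H$ contains a hook of size $j$, this would contradict Lemma \ref{hook}(i).
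\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
Let $\sigma=\alpha\cup\tau$ be listed and agree with $\mu$ below $k$. Put
\[u:=\max(2,e_s+1)\leq k,\qquad\nu:=(u,u,2^{k-u})\vdash 2k.\]
One of the roots $2k+u-1$ and $2k+u-2$ of $D_\nu$ equals $2k+e_s$, which is congruent to $n$ modulo $3k$. So by Lemma \ref{poly}, $X_\nu$ is zero on all $3$-vanishing partitions of $n$.

Let $\sigma_m$ be obtained from $\sigma$ by changing the number of parts $k$ to $m$, and put $Q(m):=X_\nu(\sigma_m)$. The largest hook length of $\nu$ is $k+1$, which is prime to $3$. So, by Lemma \ref{coprime}, every $3$-vanishing $\rho\vdash n$ that agrees with $\sigma$ below $k$ satisfies
\begin{equation}\label{root}
Q(m_k(\rho))=X_\nu(\rho)=0.
\end{equation}
The hooks of $\nu$ of length $k$ are those at the nodes $(2,1)$ and $(1,2)$. Thus \eqref{diff} and \eqref{hookX} give
\[Q(m+1)-Q(m)=(-1)^{k-u}\bigl(X_{\eta(k,u-1)}-X_{\eta(k,u-2)}\bigr)(\sigma_m)=2m+C\]
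with $C$ independent of $m$. Hence $Q$ is a monic quadratic whose roots add up to $1-C$.

Suppose that $s\geq 2$ or that $\tau$ has no star. Since $a_s=2$, the parts of $\sigma$ divisible by $k$ but not by $3k$ form either $(2k)$ or $(k,k)$. Exchanging one for the other gives a second listed partition $\sigma'$, which agrees with $\sigma$ below $k$. By \eqref{root} applied to $\sigma$ and $\sigma'$, the roots of $Q$ are $0$ and $2$. By \eqref{root} applied to $\mu$, one of $\sigma$ and $\sigma'$ agrees with $\mu$ below $k+1$.

Otherwise $k=3$ and $\tau$ is a starred entry of size $6$ or $8$. Then $m_3(\sigma)=1$ is a root of $Q$, and the other root is $-C=(X_{(2,1)}-X_\theta)(\sigma_0)$, where
\begin{itemize}
\item for size $6$: $u=2$, $\theta=(1^3)$ and $(m_1,m_2)$ is $(1,1)$ or $(3,0)$;
\item for size $8$: $u=3$, $\theta=(3)$ and $(m_1,m_2)$ is $(1,0)$ or $(3,1)$.
\end{itemize}
In each case the formulas of Section \ref{sfix}, with $c=0$, give $X_\theta(\sigma_0)=0$ and $X_{(2,1)}(\sigma_0)=\pm1$. So $1$ is the only non-negative root of $Q$, and $m_3(\mu)=1=m_3(\sigma)$.
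\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Proof of Theorem \ref{red}}\label{sred}

Partitions of $p$-adic type clearly satisfy the stated bound. Conversely, assume that the bound always holds. Let $\mu\vdash n$ be $p$-vanishing, with $n\geq 1$, and put $e=a_0$. We show by induction on $n$ that $\mu$ has $p$-adic type.

We first find $\sigma\vdash n$ of $p$-adic type which agrees with $\mu$ below $p$. By Theorem \ref{first} it is enough to match the $m_j$ with $j\leq\max(1,e/2)$. For $e\leq 2$ this is possible by Theorem \ref{fix}. For $e\geq 3$, let $\tau$ consist of the parts of $\mu$ smaller than $e$, so that $f:=|\tau|\leq e$. As the parts of $\sigma$ smaller than $p$ we can take $\tau$ if $f=e$, and $\tau\cup(e-f)$ if $f<e/2$.

The remaining case $f<e\leq 2f$ cannot occur. Indeed, put $\nu=(2^{f-1})$ if $e<2f$ and $\nu=(2^f)$ if $e=2f$. All hook lengths of $\nu$ are smaller than $e$, and $e$ is a root of $D_\nu$. So $p\mid D_\nu(n)$ by Lemma \ref{poly}(ii), and $X_\nu(\tau)=X_\nu(\mu)=0$. But with $f$ in place of $n$, the exponents in \eqref{frob} are $(1,f,\ldots,2)$ or $(0,f+1,\ldots,2)$. Up to order these are the exponents which give $\chi^{(1^f)}$ in Frobenius' formula, so $X_\nu(\tau)=\pm1$, a contradiction.

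By Lemma \ref{coprime}, applied to $\mu$ and $\sigma$, the parts of $\mu$ prime to $p$ add up to $e$. Dividing the other parts by $p$ gives a partition $\gamma\vdash d_1$. For $\beta\vdash d_1$ let $\lambda\vdash n$ have $p$-core $(e)$ and $p$-quotient $(\beta,\emptyset,\ldots,\emptyset)$. By the standard properties of quotients (Section 2.7 of \cite{jk}, Section 3 of \cite{ol}), the hook lengths of $\lambda$ divisible by $p$ are $p$ times the hook lengths of $\beta$, and $\chi^\lambda_\mu=\pm\chi^\beta_\gamma$. The first property shows that $\chi^\lambda$ is $p$-singular whenever $\chi^\beta$ is, and the second then shows that $\gamma$ is $p$-vanishing. By induction $\gamma$ has $p$-adic type, and hence so has $\mu$.\qed

\begin{thebibliography}{9}

\bibitem{gg} A. M. Garsia, A. Goupil, Character polynomials, their $q$-analogs and the Kronecker product, Electron. J. Combin. 16(2) (2009), R19.

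\bibitem{jk} G. James, A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{mac71} I. G. Macdonald, On the degrees of the irreducible representations of symmetric groups, Bull. London Math. Soc. 3 (1971), 189--192.

\bibitem{mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{mno} G. Malle, G. Navarro, J. B. Olsson, Zeros of characters of finite groups, J. Group Theory 3 (2000), 353--368.

\bibitem{mo1} L. Morotti, Vanishing classes for $p$-singular characters of symmetric groups, arXiv:1404.0220.

\bibitem{mo2} L. Morotti, $p$-vanishing conjugacy classes of symmetric groups, arXiv:1409.8108.

\bibitem{ol} J. B. Olsson, \emph{Combinatorics and Representations of Finite Groups}, Vorlesungen aus dem Fachbereich Mathematik der Universit\"at Essen 20, 1993.

\bibitem{v} Velmurugan S, Vanishing pairs of conjugacy classes for the symmetric group, arXiv:2505.10509.

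\end{thebibliography}

\end{document}
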